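\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\let\le\leqslant \let\ge\geqslant
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\GG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SDiff}{\operatorname{SDiff}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{definition}
\newtheorem*{DEF*}{Definition}
\theoremstyle{plain}
\newtheorem*{COR*}{Corollary}
\newtheorem*{LEM*}{Lemma}
\newtheorem{PROP}{Proposition}[section]
\newtheorem{THM}{Theorem}[section]
\numberwithin{equation}{section}

\title[Factorizable representations of smooth current groups]
{Factorizable representations of groups of smooth currents
and a problem of Gelfand and Vilenkin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
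\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

A smooth current with values in a Lie group $G$ is a smooth map
$\RR^d\to G$ equal to the identity outside a compact set. Currents are
multiplied pointwise, and $\GG$ denotes the identity component of the
resulting group. A state on $\GG$ is called factorizable if it is
multiplicative on currents with disjoint supports, and stationary if it is
translation invariant.

For Borel or step currents, factorizable states have been understood since
the work of Araki, Streater, and Parthasarathy and Schmidt
\cite{Ar,St,PS1}. Such a current can be cut into many small independent
pieces. In the absence of atoms, the state is therefore infinitely
divisible, and its representation is given in a Fock space by a
$1$-cocycle. By this method Vershik, Gelfand, and Graev \cite{VGG1,VGG2}
obtained the basic representations for $G=SO(n,1)$ and $SU(n,1)$. These
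are irreducible, nonlocal, and invariant under measure-preserving
transformations; their commutative model is described in \cite{VG1}. For
groups with Kazhdan's property (T) the required cocycles do not exist, and
for $U(p,q)$ Vershik and Graev turned to nonunitary representations
\cite{VG2}.

A smooth current cannot be cut in this way, and a state may depend on its
derivatives. This gives new examples: the states constructed from jet
groups in \cite{PS2}, and the energy representations \cite{GGV,AHMTT},
which exist for compact groups even though these have property (T). Three
questions arise. Is every stationary factorizable state on $\GG$
infinitely divisible? Do derivatives produce nonlocal factorizable
representations for groups such as $SL(3,\RR)$ or $SU(p,q)$? Are there
pure states on $\GG$, other than those coming from Borel currents, that are
invariant under volume-preserving diffeomorphisms?

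For $G=\RR$ the first question belongs to the problem, raised by Gelfand
and Vilenkin \cite[Ch.~III, \S4]{GV}, of describing the generalized random
processes with independent values at every point. They considered
functionals $\exp(-\int F(f,f',\dots,f^{(n)})\,dx)$. They proved that such
a functional is positive definite if $F$ is a L\'evy exponent, and proved
the converse for $n=0$. See \cite{Rao} for later work on local
functionals. We know of no earlier stationary example that is not
infinitely divisible. (The non-Fock factorizations of Tsirelson and Vershik
\cite{TV} are of another kind: they are not generated by linear random
fields.)

In this paper we prove the following.

1. \emph{For every $d\ge1$ there is a stationary isotropic random
distribution on $\RR^d$ with independent values at every point that is not
infinitely divisible} (Theorem~\ref{T:example}). Its characteristic
functional is explicit. It yields such a state on $\GG$ whenever the Lie
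algebra $\fg$ of $G$ is not perfect.

2. \emph{If $\fg$ is perfect and has no compact simple quotient, then the
stationary factorizable states on $\GG$ are exactly the functions}
\begin{equation}\label{main}
\phi(g)=\exp\Bigl(-\int_{\RR^d}\psi(j_xg)\,dx\Bigr),
\end{equation}
\emph{where $\psi$ is a continuous function of negative type on the group
of infinite jets} (Theorem~\ref{T:main}). Neither infinite divisibility,
nor finite order, nor the existence of moments is assumed. For a noncompact
simple group, derivatives enter $\psi$ only through a Poisson term of
finite intensity (Theorem~\ref{T:simple}). If such a group has property
(T), this term is all there is, so that for stationary states the answer to
the second question is negative.

3. \emph{Let $d\ge2$ and let $G$ be any simple Lie group, compact or not.
A nontrivial pure state on $\GG$ invariant under volume-preserving
diffeomorphisms is the multiplicative integral of a canonical state on $G$,
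and $G$ is locally isomorphic to $SO(n,1)$ or $SU(n,1)$}
(Theorems~\ref{T:sdiff} and~\ref{T:pure}).

Results 1 and 2 settle the first question for all Lie groups without
compact simple quotients: the answer is positive precisely for the perfect
ones. For compact simple groups we do not settle it; see
\S\ref{S:compact}.

The proof of result 2 starts from the commutative model. In \cite{VG1} the
unipotent currents give rise to a gamma process, and the diagonal currents
multiply this process by functions. We show that the mere presence of such
multiplications forces an arbitrary random field with independent values to
have tails almost as small as those of the gamma process. A smooth current
can then be cut after all, at a negligible cost. In the appendices we prove
a splitting lemma for functions of negative type and comment on compact
groups.

\section{Definitions and auxiliary formulas}

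\subsection{Smooth currents and jets}
Let $G$ be a connected Lie group. For $B\subset\RR^d$ let $\GG(B)$ be the
group generated by the currents $\exp\zeta$, where
$\zeta\in C_c^\infty(\RR^d,\fg)$ and $\supp\zeta\subset B$. Put
$\GG=\GG(\RR^d)$. This group does not change when $G$ is replaced by a
covering group, so \emph{we assume throughout that $G$ is simply
connected}.

Let $J$ be the group of infinite jets at $0$ of smooth maps $\RR^d\to G$.
It is the projective limit of the Lie groups of finite jets. By $j_xg$ we
denote the jet of $g(x+\cdot)$.

Given a basis $E_1,\dots,E_q$ of $\fg$, the elements of a small
neighborhood $V$ of the identity have the form
$\exp(t_1E_1)\cdots\exp(t_qE_q)$ with unique small $t_i$. Hence a
$V$-valued current can be written as $u=\prod_i\exp(f_iE_i)$ with
$\supp f_i\subset\supp u$. We call the $f_i$ its \emph{coordinates}.

Cubes and boxes have sides parallel to the axes, $Q=[0,1]^d$, and
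$\|f\|_k$ is the $C^k$ norm.

\subsection{States and functions of negative type}
A \emph{state} on $\GG$ is a positive definite function $\phi$ such that
$\phi(\exp\zeta)\to\phi(1)=1$ as $\zeta\to0$ in $C_c^\infty(\RR^d,\fg)$.
We write $\phi(g)=\langle\pi(g)\Omega,\Omega\rangle$, where $\Omega$ is a
cyclic vector of a unitary representation $\pi$. The state is \emph{pure}
if $\pi$ is irreducible.

A function $\psi$ on a group is \emph{of negative type} if $\psi(1)=0$ and
$e^{-t\psi}$ is positive definite for all $t>0$. Equivalently, $\psi$ is
Hermitian and there is a $1$-cocycle $b$ with values in a unitary
representation such that
\begin{equation}\label{cocycle}
\psi(g^{-1})+\psi(h)-\psi(g^{-1}h)=\langle b(h),b(g)\rangle .
\end{equation}
Since $\|b\|^2=2\Re\psi$, we have
\begin{equation}\label{sub}
|\psi(gh)-\psi(g)-\psi(h)|\le2\,|\psi(g)\psi(h)|^{1/2}.
\end{equation}
Thus $|\psi|^{1/2}$ is subadditive, and $\psi(gh)=\psi(g)$ whenever
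$\psi(h)=0$. If $\phi$ is a state, then $1-\phi$ is of negative type.

A state is \emph{infinitely divisible} if it has the form $e^{-\Psi}$,
where all $e^{-t\Psi}$, $t>0$, are states. Following \cite{VG1}, we call a
state $e^{-\psi_0}$ on $G$ \emph{canonical} if $\psi_0$ is an unbounded
continuous function of negative type.

We will use the truncation inequality for a real random variable $Z$:
\begin{equation}\label{trunc}
\PP(|Z|>2/S)\le\frac1S\int_{-S}^S(1-\EE e^{isZ})\,ds .
\end{equation}

\subsection{Factorizable states}
\begin{DEF*}
A state $\phi$ on $\GG$ is \emph{factorizable} if
$\phi(g_1\cdots g_n)=\prod\phi(g_i)$ whenever $g_i\in\GG(B_i)$ and the
$B_i$ are disjoint closed cubes. It is \emph{stationary} if it is invariant
under translations.
\end{DEF*}

This is a weak form of factorizability. The states \eqref{main}, and the
example in \S\ref{S:example}, are multiplicative on arbitrary currents with
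disjoint supports.

\section{The restriction of a factorizable state to a unipotent subgroup}

In this and the next section $\phi$ is a stationary factorizable state, and
$\fg$ is perfect and has no compact simple quotient.

\subsection{Expanding elements}
Call $E\in\fg$ \emph{expanding} if $[H,E]=E$ for some $H\in\fg$. These
elements span $\fg$. Indeed, their span is invariant under automorphisms,
so it is an ideal. Every simple factor of a Levi subalgebra is noncompact
and therefore contains a restricted root vector, which is expanding. Hence
the quotient by this ideal is solvable. Being perfect, it is zero. We take
coordinates with respect to a basis of expanding elements.

Fix an expanding element $E$ and put $L(f)=\phi(\exp fE)$. By the Minlos
theorem, $L$ is the characteristic functional of a stationary random
distribution $\xi$. Its restrictions to disjoint closed cubes are
independent.

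\subsection{The tails of the distribution $\xi$}
The next proposition combines Kakutani's estimate for product measures
with the contraction argument underlying the Mautner phenomenon.

\begin{PROP}\label{P:tails}
Let $f$ range over smooth functions supported in a cube of side $r\le1/2$.

{\rm(a)} For every $\epsilon>0$ there are $k$ and $\eta>0$, independent of
$r$, such that $\|f\|_k\le\eta$ implies
$\PP(|\xi(f)|>1)\le\epsilon r^d$.

{\rm(b)} There are $s>0$ and $C$ such that, for all $r$, $f$, and $t>0$,
$$
\PP(|\xi(f)|>t)^{1/2}\le\PP(|\xi(f)|>e^st)^{1/2}+Cr^{d/2}.
$$
\end{PROP}

\begin{proof}
Choose translates $f_1,\dots,f_n$ of $f$ supported in disjoint closed cubes
in $Q$, with $n\ge(4r)^{-d}$.

(a) We have $L(tf)^n=L(t\sum f_i)$ and $\|\sum f_i\|_k=\|f\|_k$. Given a
small $\epsilon'$, choose $k$ and $\eta$ so that $|1-L(F)|\le\epsilon'$ for
all $F$ supported in $Q$ with $\|F\|_k\le2\eta$. For $|t|\le2$ the number
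$L(tf)$ is then the principal $n$th root of $L(t\sum f_i)$, by continuity
in $t$. Hence $|1-L(tf)|\le C\epsilon'/n$, and \eqref{trunc} applies.

(b) Let $\theta\in C_c^\infty(\RR^d)$ equal $1$ on $Q$. Fix $s>0$ so small
that $a=\exp(s\theta H)$ satisfies $|\phi(a)|\ge1/2$. Let $P$ be the
spectral measure of the representation
$(t_i)\mapsto\pi(\exp\sum t_if_iE)$ of $\RR^n$. In the state $\Omega$ the
$n$ spectral coordinates are independent copies of $\xi(f)$. Since
$a^{-1}\exp(f_iE)\,a=\exp(e^{-s}f_iE)$, in the state $\pi(a)\Omega$ they
are independent copies of $e^{-s}\xi(f)$.

Put $p=\PP(|\xi(f)|>t)$ and $p'=\PP(|\xi(f)|>e^st)$. Partition $\RR^n$
into $2^n$ sets $A$ according to which coordinates exceed $t$ in absolute
value. Then
\begin{align*}
\tfrac12&\le\sum_A\|P(A)\Omega\|\,\|P(A)\pi(a)\Omega\|
=\bigl(\sqrt{pp'}+\sqrt{(1-p)(1-p')}\bigr)^n\\
&\le\bigl(1-\tfrac12(\sqrt p-\sqrt{p'})^2\bigr)^n .
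\end{align*}
Therefore $(\sqrt p-\sqrt{p'})^2\le2\log2/n$.
\end{proof}

Iterating (b), we see that $\PP(|\xi(f)|>T)\le r^d$ implies
$$
\PP(|\xi(f)|>t)\le Cr^d\,(1+\log(T/t))^2\qquad\text{for }0<t\le T.
$$
Integrate this over $t$, and note that
$|1-L(f)|\le2\,\EE\min(1,|\xi(f)|)$. We obtain two estimates. First, by
(a) with $\epsilon=1$, there is a fixed $k$ such that
\begin{equation}\label{logbound}
\EE\min(1,|\xi(f)|)\le Cr^d\log^2(2+\|f\|_k).
\end{equation}
Second, for $0<\epsilon\le1$,
\begin{equation}\label{epsbound}
\PP(|\xi(f)|>\epsilon)\le\epsilon r^d\quad\Longrightarrow\quad
|1-L(f)|\le C\epsilon r^d .
\end{equation}
The essential point is that the derivatives of $f$ enter \eqref{logbound}
only through a logarithm.

\subsection{Currents with small support}

\begin{PROP}\label{P:wall}
There is $k$ with the following property. Let $A\ge1$ and $w\le1/4$. Let
$u$ be a $V$-valued current whose coordinates satisfy
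$\|f_i\|_k\le Aw^{-A}$, and let $S$ be the $w$-neighborhood of its support.
Then
\begin{equation}\label{wall}
|1-\phi(u)|\le C_A\vol(S)\log^2(1/w).
\end{equation}
\end{PROP}

\begin{proof}
Take a smooth partition of unity $\sum_{l\in\ZZ^d}\beta(x/w-l)=1$, where
$\beta$ is supported in a cube of side less than $2$. It splits each $f_i$
into at most $C\vol(S)w^{-d}$ nonzero pieces. By \eqref{logbound}, each
piece $f$ satisfies $|1-\phi(\exp fE_i)|\le C_Aw^d\log^2(1/w)$.

Pieces whose indices $l$ are congruent modulo $2$ lie in disjoint cubes.
Their sum therefore satisfies \eqref{wall}, by factorizability and the
inequality $|1-\prod z_l|\le\sum|1-z_l|$ for $|z_l|\le1$. The current $u$
is a product of $2^dq$ currents of this kind, and $|1-\phi|^{1/2}$ is
subadditive.
\end{proof}

\section{Description of the factorizable states}

\subsection{Cutting a current into cells}\label{S:cut}
Besides stationarity and factorizability, this subsection uses only
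inequality \eqref{wall}.

Let $1/r$ be a large integer and put $w=r^2$. Choose a smooth function
$\chi_r:\RR^d\to[0,1]$ supported in the open cube $(0,r)^d$ and equal to
$1$ at the points of this cube whose distance from its boundary exceeds
$w$. We may assume that $\|\chi_r\|_k\le C_kw^{-k}$ for all $k$.

Let $\mathcal P$ be the group of smooth maps $\gamma:[0,1]\times Q\to G$
with $\gamma(0,\cdot)=1$, equipped with the $C^\infty$ topology. Let
$\mathcal L$ be the subgroup defined by $\gamma(1,\cdot)=1$. The group
$\mathcal P$ is connected. So is $\mathcal L$, because $Q$ is contractible
and $G$ is simply connected. The formula
$$
\gamma_r(x)=\gamma(\chi_r(x),x),
$$
extended by $1$ outside $Q$, defines a homomorphism $\mathcal P\to\GG$.
Consequently,
$$
\Psi_r(\gamma)=r^{-d}\bigl(1-\phi(\gamma_r)\bigr)
$$
is a function of negative type on $\mathcal P$.

If $\lambda\in\mathcal L$, then $\lambda_r$ is supported in a layer of
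volume $O(r^{d+1})$. Hence, by \eqref{wall},
\begin{equation}\label{loop}
|\Psi_r(\lambda)|\le Cr\log^2(1/r)
\end{equation}
for all $\lambda$ in some neighborhood of the identity in $\mathcal L$.
This neighborhood generates $\mathcal L$, so $\Psi_r(\lambda)\to0$ for
every $\lambda\in\mathcal L$.

Now let $g\in\GG$. Choose a smooth map $\gamma:[0,1]\times\RR^d\to G$,
equal to $1$ for $x$ outside a compact set, with $\gamma(0,\cdot)=1$ and
$\gamma(1,\cdot)=g$. Put $\gamma^y(t,x)=\gamma(t,x+y)$, regarded as an
element of $\mathcal P$.

\begin{PROP}\label{P:product}
We have
\begin{equation}\label{product}
\phi(g)=\lim_{r\to0}\prod_{y\in r\ZZ^d}\bigl(1-r^d\Psi_r(\gamma^y)\bigr).
\end{equation}
The convergence is uniform over compact families of paths $\gamma$
supported in a fixed compact set.
\end{PROP}

\begin{proof}
Put $\chi=\sum_{y\in r\ZZ^d}\chi_r(\cdot-y)$ and
$g'(x)=\gamma(\chi(x),x)$. The product in \eqref{product} equals
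$\phi(g')$. Put $t_i(x)=1-\frac in(1-\chi(x))$. Then
$$
g^{-1}g'=u_1\cdots u_n,\qquad
u_i(x)=\gamma(t_{i-1}(x),x)^{-1}\gamma(t_i(x),x).
$$
For a large $n$ independent of $r$, all the $u_i$ take values in a compact
subset of $V$. They are supported in the closure of $\{\chi\ne1\}$
intersected with a fixed compact set. The $w$-neighborhood of this set has
volume $O(r)$. By \eqref{wall}, $\phi(u_i)\to1$, and \eqref{sub} gives
$\phi(g')\to\phi(g)$.
\end{proof}

\subsection{Equicontinuity of the functions $\Psi_r$}

\begin{PROP}\label{P:equi}
{\rm(a)} For every $\epsilon>0$ there are a neighborhood $U$ of the
identity in $\mathcal P$ and $r_0>0$ such that $|\Psi_r|\le\epsilon$ on $U$
for all $r\le r_0$.

{\rm(b)} If $j_0\gamma(1,\cdot)=1$, then $\Psi_r(\gamma)\to0$.
\end{PROP}

\begin{proof}
Fix an expanding element $E$ and the corresponding distribution $\xi$. Call
a subspace of $C^\infty(Q)$ \emph{tight} if for every $\epsilon>0$ the
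inequality
$$
\PP(|\xi(\chi_rf)|>\epsilon)\le\epsilon r^d
$$
holds for all $f$ in some neighborhood of zero in this subspace and all $r$
less than some $r_0(\epsilon)$. A finite sum of finite-dimensional tight
subspaces is tight.

\emph{The polynomials of degree at most $m$ form a tight subspace.} We use
induction on $m$, starting from the zero space. It suffices to treat the
multiples of one monomial $p$ of degree $m$. Fix $\epsilon<1/2$ and put
$F=t\theta p$, where $\theta\in C_c^\infty(\RR^d)$ equals $1$ on $Q$.
Choose $t>0$ so small that
$$
|L(sF)|^2>1-\epsilon\qquad\text{for }|s|\le8,
$$
and that the polynomials $p_y=t(p(\cdot+y)-p)$, $y\in Q$, which have lower
degree, satisfy
$$
\PP(|\xi(\chi_rp_y)|>1/2)\le\epsilon r^d\qquad\text{for small }r.
$$

Let $Z_y=\xi(\chi_r(\cdot-y)F)$ for $y\in r\ZZ^d$, and let $Z_y'$ be an
independent copy of $Z_y$. By Proposition~\ref{P:product},
$\sum_y(1-|\EE e^{isZ_y}|^2)\le2\epsilon$ for $|s|\le8$ and small $r$.
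Hence \eqref{trunc} gives
$$
\sum_y\PP(|Z_y-Z_y'|>1/4)\le4\epsilon .
$$
By \eqref{logbound}, $\PP(|Z'_y|\le1/4)\ge1/2$ for small $r$ and all $y$.
Thus $\sum_y\PP(|Z_y|>1/2)\le8\epsilon$, and one of the $r^{-d}$ cells
contained in $Q$ satisfies $\PP(|Z_y|>1/2)\le8\epsilon r^d$. By
stationarity, this $Z_y$ has the law of $\xi(\chi_r(tp+p_y))$. We conclude
that $\PP(|\xi(\chi_rtp)|>1)\le9\epsilon r^d$ for small $r$, which proves
the claim.

\emph{The space $C^\infty(Q)$ is tight.} Given $\epsilon$, take $k$ and
$\eta$ from Proposition~\ref{P:tails}(a). Write $f=p+\rho$, where $p$ is
the Taylor polynomial of degree $2k$ at $0$. Since $w=r^2$,
$$
\|\chi_r\rho\|_k\le C_k\,r\,\|f\|_{2k+1}.
$$
For small $r$ the right-hand side is at most $\epsilon\eta$, and then
$\PP(|\xi(\chi_r\rho)|>\epsilon)\le\epsilon r^d$. The polynomial $p$ is
covered by the previous step.

Write $\exp(tfE)$ for the path $(t,x)\mapsto\exp(tf(x)E)$. Tightness and
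\eqref{epsbound} show that (a) holds for paths of this form. If $f$ is flat
at $0$, then $p=0$ for all $k$, and so $\Psi_r(\exp(tfE))\to0$.

Every $\gamma$ close to the identity of $\mathcal P$ has the form
$\lambda\prod_i\exp(tf_iE_i)$, where the $f_i$ are the coordinates of
$\gamma(1,\cdot)$ and $\lambda$ is close to the identity of $\mathcal L$.
Now (a) follows from \eqref{loop} and \eqref{sub}.

In case (b) we can write $\gamma=\lambda\prod_i\exp(tf_iE_i)$ with the
$f_i$ flat at $0$ and $\lambda(1,x)=1$ for $x$ near $0$. Replace
$\lambda(t,x)$ by $\lambda(t,\theta(x)x)$, where $\theta$ is a cutoff
function equal to $1$ near $0$ and having small support. The new element
lies in $\mathcal L$, and $\lambda_r$ is unchanged for small $r$. Hence
$\Psi_r(\gamma)\to0$.
\end{proof}

\subsection{The general form of a factorizable state}

\begin{THM}\label{T:main}
Suppose that $\fg$ is perfect and has no compact simple quotient. The
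stationary factorizable states on $\GG$ are exactly the functions
\eqref{main}, where $\psi$ is a continuous function of negative type on
$J$. In particular, all of them are infinitely divisible.
\end{THM}

\begin{proof}
Clearly, \eqref{main} is a stationary factorizable state for every such
$\psi$.

Conversely, let $\phi$ be given. The group $\mathcal P$ is connected, so
each of its compact subsets lies in a power of any neighborhood of the
identity. By Proposition~\ref{P:equi}(a) and \eqref{sub}, the functions
$\Psi_r$ are asymptotically bounded on compact sets and asymptotically
equicontinuous. Since $\mathcal P$ is separable, some sequence of them
converges, uniformly on compact sets, to a continuous function of negative
type.

By Proposition~\ref{P:equi}(b), the limit vanishes on the kernel of the
homomorphism $\mathcal P\to J$, $\gamma\mapsto j_0\gamma(1,\cdot)$. This
homomorphism is onto by Borel's theorem, and it is open because both groups
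are Polish. The limit therefore descends to a continuous function $\psi$ of
negative type on $J$.

The paths $\gamma^y$ in \eqref{product} form a compact family. Along the
chosen sequence, the product in \eqref{product} thus tends to
$\exp(-\int\psi(j_yg)\,dy)$.
\end{proof}

\subsection{The case of a simple group}

\begin{THM}\label{T:simple}
Let $G$ be a noncompact simple Lie group. The stationary factorizable
states on $\GG$ are exactly the functions
\begin{equation}\label{simple}
\phi(g)=\exp\Bigl(-\int\psi_0(g(x))\,dx
-c\int\bigl(1-\sigma(j_xg)\bigr)\,dx\Bigr),
\end{equation}
where $\psi_0$ is a continuous function of negative type on $G$, $c\ge0$,
and $\sigma$ is a continuous state on $J$. If $G$ is not locally isomorphic
to $SO(n,1)$ or $SU(n,1)$, one can take $\psi_0=0$.
\end{THM}

Indeed, this follows from Theorem~\ref{T:main} and the splitting of $\psi$
given in \S\ref{S:split}.

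When $\psi_0=0$, formula \eqref{simple} reads
$\phi(g)=\EE\prod_{x\in\Pi}\sigma(j_xg)$, where $\Pi$ is a Poisson process
of intensity $c$. The representation is then contained in a direct integral
of tensor products of jet evaluation representations, with finitely many
factors in each bounded region.

\section{States invariant under volume-preserving diffeomorphisms}

In this section $d\ge2$ and $\fg$ is perfect; compact quotients are now
allowed. We denote by $\SDiff$ the group of compactly supported
volume-preserving diffeomorphisms of $\RR^d$.

\subsection{Factorization of invariant states}
We use a standard consequence of the disc theorem and Moser's theorem
\cite{Mo}. Let $B_i$ be finitely many disjoint closed boxes, and let $T_i$
be affine maps of determinant $1$ such that the sets $T_iB_i$ are disjoint.
Then some element of $\SDiff$ coincides with $T_i$ on $B_i$ for all $i$. In
particular, $\SDiff$-invariant states are stationary.

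\begin{PROP}\label{P:extreme}
An extreme point $\phi$ of the set of $\SDiff$-invariant states is
factorizable.
\end{PROP}

\begin{proof}
We use the familiar device of moving an operator to infinity. The group
$\SDiff$ acts in the space of $\pi$ by unitary operators fixing $\Omega$.
Extremality means that only the scalars commute with these operators and
with $\pi(\GG)$. Let $g^y$ denote the translate of $g$ by $y$. Every weak
limit point of $\pi(g^y)$ as $y\to\infty$ lies in this commutant. Hence
$\pi(g^y)\to\phi(g)$ weakly. If the $g_i$ are supported in disjoint cubes,
then for large $y$
$$
\phi(g_1\cdots g_n)=\phi(g_1\cdots g_{n-1}g_n^y)
\longrightarrow\phi(g_1\cdots g_{n-1})\,\phi(g_n).\qedhere
$$
\end{proof}

\subsection{An estimate without derivatives}
The next proposition is related to the theorem of Buhovsky and Ostrover
\cite{BO} that invariant continuous norms on Hamiltonians are dominated by
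the uniform norm.

\begin{PROP}\label{P:volume}
Let $\phi$ be factorizable and $\SDiff$-invariant. For every $\epsilon>0$
there is a neighborhood $V_\epsilon\subset V$ of the identity such that
\begin{equation}\label{volume}
|1-\phi(u)|\le\epsilon\vol(\supp u)
\end{equation}
for all $V_\epsilon$-valued currents $u$.
\end{PROP}

\begin{proof}
Put $\ell=1-|\phi|^2$. This function is of negative type, so $\ell^{1/2}$
is subadditive. We first prove \eqref{volume} with $\ell(u)$ on the left.
Fix $E\in\fg$, and write $L(f)=\phi(\exp fE)$ and $\ell(f)=1-|L(f)|^2$.

\emph{Step 1.} Let $B=[0,1]\times[0,3]\times[0,1]^{d-2}$. Let $f$ be smooth
and supported in the interior of $Q$, with $|\partial_1f|\le1/3$. We claim
that there is $\beta\in\SDiff$, supported in the interior of $B$, whose
first coordinate is $y_1+f(y)+f'(y)$, with $f'$ supported in $Q+2e_2$.

Write $y=(y_1,y')$. The diffeomorphism $y\mapsto(y_1+f(y),y')$ has an
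inverse of the form $(y_1+h_0(y),y')$, where $h_0$ is supported in the
interior of $Q$ and $|\partial_1h_0|\le1/2$. Put $h=h_0-h_0(\cdot-2e_2)$
and
$$
A_1(y)=y+h(y)e_1,\qquad
A_2(y)=y+\Bigl(\int_{-\infty}^{y_2}\partial_1h\,dy_2\Bigr)e_2 .
$$
Both maps are diffeomorphisms supported in the interior of $B$, and both
have Jacobian $1+\partial_1h$. The map $\beta=A_2\circ A_1^{-1}$ has the
required properties.

\emph{Step 2.} Let $r$ be small, and define $\tau$ by $\tau^{d-1}=r^d$.
There are $n\ge cr^{-d}$ maps $S_i(y)=(y_1,p_i+\tau y')$ such that the
boxes $S_iB$ are disjoint and lie in $Q$. Let $\alpha\in\SDiff$ equal
$S_i\beta S_i^{-1}$ on $S_iB$ and the identity elsewhere. Fix
$v\in C_c^\infty(\RR^d)$ equal to $x_1$ on $Q$. Then
$$
v\circ\alpha-v=\sum_i(f+f')\circ S_i^{-1}.
$$
The boxes $S_iQ$ and $S_i(Q+2e_2)$ have volume $r^d$. One element of
$\SDiff$ carries them affinely onto disjoint cubes of side $r$. Hence
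$$
|L(t(v\circ\alpha-v))|\le|L(tf(\cdot/r))|^n .
$$
On the other hand, $\ell(t(v\circ\alpha-v))\le4\ell(tv)$, and the
right-hand side does not depend on $f$ or $r$ and tends to $0$ with $t$.
Consequently, for every $\epsilon$ there is $\eta>0$ such that
$\ell(F)\le\epsilon r^d$ whenever $r$ is small, $F$ is supported in an open
cube of side $r$, and $r|\partial_1F|\le\eta$.

\emph{Step 3.} Let $F\in C_c^\infty(\RR^d)$ be arbitrary. Split it as in
the proof of Proposition~\ref{P:wall}, with $w=r/2$. The pieces $F_l$
satisfy $r|\partial_1F_l|\le C\|F\|_0+o(1)$ as $r\to0$. If $\|F\|_0$ is
small enough, Step~2 applies to all of them, and in the limit we obtain
$\ell(F)\le C\epsilon\vol(\supp F)$. Taking coordinates gives
\eqref{volume} for $\ell(u)$.

\emph{Step 4.} It remains to control the argument of $\phi$. Since $\fg$ is
perfect, there are arbitrarily small $T_1,\dots,T_q\in\fg$ with
$\sum_i(\operatorname{Ad}e^{T_i}-1)\fg=\fg$. The map
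$(v_i)\mapsto\prod_i[e^{T_i},v_i]$ from $G^q$ to $G$ is then a submersion
at the identity. So a current $u$ with sufficiently small values can be
written as $\prod_i[\exp\theta T_i,v_i]$. Here the $v_i$ are currents with
small values and $\supp v_i\subset\supp u$, while
$\theta:\RR^d\to[0,1]$ is any cutoff function equal to $1$ on $\supp u$.
The inequality $|\phi(gh)-\phi(g)\phi(h)|^2\le\ell(g)\ell(h)$ gives
$$
|1-\phi([a,v])|\le C(\ell(a)+\ell(v)).
$$
Apply Step~3, and let $\supp\theta$ shrink to $\supp u$.
\end{proof}

\subsection{Description of the invariant states}

\begin{THM}\label{T:sdiff}
Let $d\ge2$ and let $\fg$ be perfect. The extreme $\SDiff$-invariant states
on $\GG$ are exactly the functions
\begin{equation}\label{order0}
\phi(g)=\exp\Bigl(-\int\psi_0(g(x))\,dx\Bigr),
\end{equation}
where $\psi_0$ is a continuous function of negative type on $G$.
\end{THM}

\begin{proof}
Let $\phi$ be extreme. By Propositions~\ref{P:extreme} and \ref{P:volume},
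all of \S\ref{S:cut} applies to $\phi$. Inequality \eqref{volume} shows
that $|\Psi_r(\gamma)|\le\epsilon$ for every $V_\epsilon$-valued $\gamma$.
This is assertion (a) of Proposition~\ref{P:equi}.

Suppose that $\gamma(1,0)=1$. Then $\gamma=\lambda\gamma'$, where
$\lambda(t,x)=\gamma(t,0)$ lies in $\mathcal L$ and $\gamma'(t,0)=1$. The
currents $\gamma'_r$ tend to $1$ uniformly, so $\Psi_r(\gamma)\to0$. The
proof of Theorem~\ref{T:main} now applies with $G$ in place of $J$.

Conversely, the state \eqref{order0} is invariant, and $\pi(g^y)\to\phi(g)$
weakly as $y\to\infty$. If an operator $T$ commutes with $\pi(\GG)$ and
with $\SDiff$, then
$$
\langle\pi(g)\Omega,T\Omega\rangle=\langle\pi(g^y)\Omega,T\Omega\rangle
\to\phi(g)\langle\Omega,T\Omega\rangle.
$$
Hence $T$ is a scalar, and $\phi$ is extreme.
\end{proof}

\subsection{Irreducible representations}

\begin{THM}\label{T:pure}
Let $G$ be a simple Lie group, and let $\phi\ne1$ be a pure state on $\GG$.
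Assume one of the following:

{\rm(i)} $d\ge2$ and $\phi$ is $\SDiff$-invariant;

{\rm(ii)} $G$ is noncompact, and $\phi$ is stationary and factorizable.

\noindent
Then $\phi$ has the form \eqref{order0}, where $e^{-\psi_0}$ is a canonical
state, and $G$ is locally isomorphic to $SO(n,1)$ or $SU(n,1)$.
\end{THM}

\begin{proof}
In both cases $\phi$ has the form \eqref{simple}. Consider any
representation of $\phi$ in this form. Let $\phi'$ be the state obtained by
deleting $Q$ from the domain of the second integral. Then
$$
\phi=e^{-c}\,\phi'\cdot\exp\Bigl(c\int_Q\sigma(j_xg)\,dx\Bigr),
$$
so $\phi-e^{-c}\phi'$ is positive definite. Purity implies $\phi'=\phi$,
whence $c(1-\sigma)=0$. This proves \eqref{order0}.

If $\Re\psi_0$ were bounded, then $\psi_0$ would have the form
$c(1-\sigma)$, by the lemma of \S\ref{S:split}. By what we have just shown,
it would vanish. Thus $\Re\psi_0$ is unbounded and $G$ does not have
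property (T). This leaves only the two series
\cite[Theorems 2.12.4 and 3.5.4]{BHV}.
\end{proof}

Both series do occur, through the basic representations of
\cite{VGG1,VGG2}.

\section{Construction of a factorizable state that is not infinitely
divisible}\label{S:example}

\subsection{The characteristic functional}
Let $f\in C_c^\infty(\RR^d)$ be real. We write
$\mathbf f(x)=(\nabla^jf(x))_{0\le j\le2d}$ and regard this vector as an
element of the Euclidean space of collections of symmetric tensors. This
space has dimension $M=\binom{3d}{d}$. Put
\begin{equation}\label{lagr}
F_\epsilon(f)=\frac12\sum_{j=0}^{3d}|\nabla^jf|^2
+\Bigl(1-(1+|\mathbf f|^2)^{-\frac{M+1}2}\Bigr)
-\epsilon\,(1-\cos f).
\end{equation}
The first term is Gaussian, and the second is of Poisson type. The third is
a Poisson term of \emph{negative} intensity.

\begin{THM}\label{T:example}
For all sufficiently small $\epsilon>0$, the functional
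$$
L(f)=\exp\Bigl(-\int_{\RR^d}F_\epsilon(f)\,dx\Bigr)
$$
is positive definite. It is the characteristic functional of a random
distribution $\xi$ that is invariant under Euclidean motions and has
independent values at every point. If $f=1$ on some nonempty open set, then
the random variable $\xi(f)$ is not infinitely divisible.
\end{THM}

Probability laws on the line with a signed L\'evy measure are classical;
see \cite{LO,LPS}. The difficulty here is that the negative mass is
infinitesimal at each point and has to be compensated by noise from other
points.

\subsection{The measure $\mu$ and its translates}
Let $\|f\|_Q^2=\sum_{j\le3d}\int_Q|\nabla^jf|^2$, and let $\mu_0$ be the
Gaussian measure on distributions with characteristic functional
$\exp(-\frac12\|f\|_Q^2)$. Its Cameron--Martin space $\mathcal H$ consists
of the functionals that are bounded with respect to $\|\cdot\|_Q$. For
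$y\in Q$ and $z\in\RR^M$ put
$\delta_{y,z}(f)=\langle z,\mathbf f(y)\rangle$. By the Sobolev embedding
theorem, $\|\delta_{y,z}\|_{\mathcal H}\le C|z|$.

Let $p(z)=\mathrm{const}\cdot e^{-|z|}$ be a probability density on
$\RR^M$. Its Fourier transform is $(1+|\cdot|^2)^{-(M+1)/2}$. Let $\omega$
be a Poisson process on $Q\times\RR^M$ with intensity $dy\,p(z)\,dz$. We
call $y$ the position and $z$ the mark of a point of $\omega$. Put
$S(\omega)=\sum_{(y,z)\in\omega}\delta_{y,z}$.

Write $\nu[h]$ for the translate of a measure $\nu$ by a distribution $h$,
and define
$$
\mu=\EE\,\mu_0[S(\omega)].
$$
The characteristic functional of $\mu$ is $\exp(-\int_QF_0(f)\,dx)$.

\begin{PROP}\label{P:dom}
There is a constant $C_0$ such that $\mu[\pm\delta_x]\le C_0\,\mu$ for all
$x\in Q$.
\end{PROP}

\begin{proof}
By symmetry it suffices to treat $+\delta_x$. All constants below are
independent of $x$.

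\emph{Step 1: Jensen's inequality.} Let $Y$ be a random element of
$\mathcal H$ with $\EE Y=0$ and $\|Y\|\le R$. The density of $\mu_0[h]$
with respect to $\mu_0$ is $\exp(W(h)-\frac12\|h\|^2)$, where
$W:\mathcal H\to L^2(\mu_0)$ is a linear isometry. Since the average of
$W(Y)$ over $Y$ is zero,
\begin{equation}\label{jensen}
\mu_0\le e^{R^2/2}\,\EE\,\mu_0[Y].
\end{equation}

Suppose that we can construct, from $\omega$ and additional randomness, a
configuration $\omega'$ such that

(i) $\EE\bigl(S(\omega')-S(\omega)\mid\omega\bigr)=\delta_x$;

(ii) $\|S(\omega')-S(\omega)\|_{\mathcal H}\le C$;

(iii) the law of $\omega'$ is at most $C$ times the law of $\omega$.

\noindent
Apply \eqref{jensen}, conditionally on $\omega$, to
$Y=S(\omega')-S(\omega)-\delta_x$. Translating and averaging, we get
$$
\mu[\delta_x]=\EE\,\mu_0[S(\omega)+\delta_x]
\le C'\,\EE\,\mu_0[S(\omega')]\le C_0\,\mu .
$$
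It remains to construct $\omega'$.

\emph{Step 2: a representation of $\delta_x$.} Suppose that $\omega$ is
nonempty. Let $y$ be the position of the point of $\omega$ nearest to $x$
in the norm $|\cdot|_\infty$. Put $a=|x-y|_\infty$ and
$$
D=D(\omega)=\{u\in Q:|u-x|_\infty<a\}.
$$
This is a box with sides between $a$ and $2a$. It contains no point of
$\omega$, and its closure contains the segment $[x,y]$. We claim that
\begin{equation}\label{repr}
f(x)=\langle\tau,\mathbf f(y)\rangle
+\int_D\langle\kappa(u),\mathbf f(u)\rangle\,du,
\qquad|\tau|\le C,\quad|\kappa|\le C,
\end{equation}
where $\tau$ and $\kappa$ depend measurably on $y$.

Indeed, on an interval $I=[s_0,s_1]$ we have
$$
h(v)=\frac1{|I|}\int_Ih(u)\,du
+\int_I\Bigl(\frac{u-s_0}{|I|}-1_{u>v}\Bigr)h'(u)\,du .
$$
Apply this identity in each of the $d$ variables. It expresses the value of
a function at any point of $\overline D$ as an integral over $D$ of its
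derivatives of order at most $d$, with kernels bounded by $a^{-d}$. Now
expand $f(x)$ by Taylor's formula of degree $d-1$ at $y$. The remainder is
an integral over $[x,y]$ of derivatives of order $d$, with total weight
$O(a^d)$. Substituting the preceding expression for these derivatives gives
\eqref{repr}.

If $\omega$ is empty, put $D=Q$. The same identity then gives \eqref{repr}
without the first term.

\emph{Step 3: the configuration $\omega'$.} First add $\tau$ to the mark of
the point at $y$, if there is one. Then, with probability $\vol D$, add a
new point. Its position $u$ is uniform in $D$, and its mark is uniform in
the unit ball centered at $\kappa(u)$. Property (i) is \eqref{repr}, and
(ii) is clear.

Both operations are governed by the positions of the points of $\omega$
only. Given the positions, the marks are independent with density $p$.
Since $p(z-\tau)\le e^{|\tau|}p(z)$, the first operation increases the law
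by at most a constant factor. The mark of the new point has density at most
$Cp$. Hence, for every functional $\Phi\ge0$,
$$
\EE\Phi(\omega')\le C\,\EE\Phi(\omega)
+C\,\EE\int_{D(\omega)}\int\Phi(\omega\cup\{(u,z)\})\,p(z)\,dz\,du .
$$
By the Mecke formula \cite[Theorem 4.1]{LP}, the last expectation equals
$$
\EE\Bigl(\Phi(\omega)\cdot
\#\bigl\{(u,z)\in\omega:\ u\in D(\omega\setminus\{(u,z)\})\bigr\}\Bigr).
$$
Only the point of $\omega$ nearest to $x$ can be counted here. So this
expression is at most $\EE\Phi(\omega)$, and (iii) follows.
\end{proof}

\subsection{Positivity and the L\'evy measure}

\begin{proof}[Proof of Theorem~\ref{T:example}]
Let $\nu$ be the law of $\pm\delta_x$, where $x$ is uniform in $Q$ and the
sign is symmetric and independent of $x$. Its characteristic functional is
$\int_Q\cos f\,dx$. By Proposition~\ref{P:dom},
$\mu*\nu^{*n}\le C_0^n\mu$. Therefore the finite signed measure
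$$
\mu_\epsilon=e^{\epsilon}\sum_{n\ge0}\frac{(-\epsilon)^n}{n!}\,\mu*\nu^{*n}
$$
satisfies $\mu_\epsilon\ge e^\epsilon(2-e^{C_0\epsilon})\mu$, and it is
positive if $C_0\epsilon\le\log2$. Its characteristic functional is
$\exp(-\int_QF_\epsilon(f)\,dx)$. The functional $L$ is the locally finite
product of the integer translates of this one, so it is positive definite.
It is continuous, and the Minlos theorem gives $\xi$.

Euclidean invariance is evident from \eqref{lagr}. If $f_1f_2=0$, then at
every point one of the two functions has zero infinite jet. Hence
$L(f_1+f_2)=L(f_1)L(f_2)$, which is the independence of values.

Finally, let $f=1$ on a nonempty open set. Then
$$
L(tf)=\exp\Bigl(-bt^2+\int_{\RR\setminus0}(e^{its}-1)\,
(\Lambda_+-\Lambda_-)(ds)\Bigr),\qquad b>0,
$$
where $\Lambda_\pm$ are finite positive measures on $\RR\setminus0$. The
measure $\Lambda_+$ comes from $dy\,p(z)\,dz$ under the map
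$(y,z)\mapsto\langle z,\mathbf f(y)\rangle$, and so it has no atoms. The
measure $\Lambda_-$ comes from $\frac\epsilon2\,dx$ under the maps $\pm f$,
and so it has an atom at $1$. If $\xi(f)$ were infinitely divisible with
L\'evy measure $\Lambda$, the uniqueness of the L\'evy--Khintchin
representation would give $\Lambda+\Lambda_-=\Lambda_+$. This is
impossible.
\end{proof}

\begin{COR*}
Suppose that $\fg$ has no compact simple quotient. All stationary
factorizable states on $\GG$ are infinitely divisible if and only if $\fg$
is perfect.
\end{COR*}

Indeed, one direction is Theorem~\ref{T:main}. If $\fg$ is not perfect,
there is a surjective homomorphism $\rho:G\to\RR$. Then $L(\rho\circ g)$ is
a stationary factorizable state that is not infinitely divisible.

\section{Appendices}

\subsection{Functions of negative type on the jet group}\label{S:split}

\begin{LEM*}
Let $\psi$ be a continuous function of negative type on a topological group
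$\Gamma$. Let $N$ be a closed normal subgroup in which $[\Gamma,N]$ is
dense, and suppose that $\Re\psi$ is bounded on $N$. Then
$\psi=\psi'+c(1-\sigma)$, where $c\ge0$, $\sigma$ is a continuous state,
and $\psi'$ is a continuous function of negative type vanishing on $N$.
\end{LEM*}

\begin{proof}
Write the cocycle in \eqref{cocycle} as $b=b_0+b_1$, where $b_0$ takes
values in the space of $N$-fixed vectors and $b_1$ in its orthogonal
complement. On $N$ the cocycle $b_0$ is a bounded homomorphism, so it
vanishes there. The affine action defined by $b_1$ has bounded $N$-orbits,
and hence an $N$-fixed point. This point is unique, so it is fixed by
$\Gamma$. Thus $b_1$ is a coboundary, and it is the cocycle of a function
of the form $c(1-\sigma)$.

The difference $\psi'=\psi-c(1-\sigma)$ satisfies \eqref{cocycle} with
$b_0$ in place of $b$. Hence $\psi'(gn)=\psi'(ng)=\psi'(g)+\psi'(n)$ for
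$n\in N$ and $g\in\Gamma$. The restriction of $\psi'$ to $N$ is therefore a
$\Gamma$-invariant continuous homomorphism to $\mathbb C$, and it must be
zero.
\end{proof}

Let $G$ be a noncompact simple group, and let $\psi$ be a continuous
function of negative type on $J$. Let $N_k$, $k\ge1$, be the subgroup of
jets that agree with the identity in all orders less than $k$. Since $\fg$
is perfect, $[J,N_k]$ is dense in $N_k$.

Every neighborhood of the identity contains some $N_k$. So $\psi$ is
bounded on some $N_k$, and after subtracting a term $c(1-\sigma)$ we may
assume that it vanishes there.

Suppose that $\psi$ vanishes on $N_{k+1}$, where $k\ge1$. As a $G$-module,
the vector group $N_k/N_{k+1}$ is a finite sum of copies of $\fg$. The pair
$(G\ltimes\fg,\fg)$ has relative property (T), which means that every
continuous real function of negative type on $G\ltimes\fg$ is bounded on
$\fg$; see \cite{Co}. Hence $\Re\psi$ is bounded on $N_k$, and the lemma
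applies again.

After finitely many steps the remaining function $\psi_0$ factors through
$J/N_1=G$, and the subtracted terms add up to a single term $c(1-\sigma)$.
If $G$ is not locally isomorphic to $SO(n,1)$ or $SU(n,1)$, then it has
property (T), and one more application of the lemma removes $\psi_0$. This
is the splitting used in Theorem~\ref{T:simple}.

\subsection{Remark on compact groups}\label{S:compact}
For a compact simple group, the vacuum state of the energy representation,
$\exp(-\int|dg\,g^{-1}|^2dx)$, is stationary and factorizable. For this
state, cutting a current along a layer of width $w$ adds a term of order
$1/w$ to the exponent, so Proposition~\ref{P:wall} fails. The construction
of \S\ref{S:example} does not apply either, since the group has no
nontrivial homomorphisms to $\RR$. Theorem~\ref{T:sdiff} describes the
extreme $\SDiff$-invariant states in this case. Whether every stationary
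factorizable state is infinitely divisible remains open for these groups.

\end{document}
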